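\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\xb}{\bm x}
\newcommand{\bb}{\bm b}
\newcommand{\Ab}{\bm A}
\newcommand{\Cb}{\bm C}
\newcommand{\Ib}{\bm I}
\newcommand{\Rb}{\bm R}
\newcommand{\lb}{\bm\lambda}
\newcommand{\Sg}{\bm\Sigma}

\begin{document}

\title{A toroidal analogue of the multivariate normal distribution,\\ and why it cannot be analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint modelling of many dihedral angles of a protein calls for a toroidal counterpart of the multivariate normal distribution: an explicit, possibly asymmetric density in every dimension, with a full correlation matrix, whose marginals and conditionals stay in the family. We show that the existence of such a model is decided by the regularity required of it. First, we construct a family of strictly positive, infinitely differentiable densities on the $d$-torus with all these properties. It has $d(d+3)/2$ parameters, needs no normalizing constant, leaves the skewness vector unconstrained, and turns zero correlation into independence. Second, we prove that nothing comparable exists among real-analytic densities. If an analytic family is indexed by correlation matrices, consistently under marginalization, and its bivariate members depend on the correlation, then at least $c\,2^d$ parameters are needed to describe its $d$-variate conditionals. The order $2^d$ is attained, and the lower bound holds on every compact connected analytic manifold, spheres included. Both results come from Wald's identity of sequential analysis, which is sufficient for the construction and is forced on every parsimonious model in which uncorrelated angles are independent.
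\end{abstract}

\section{Introduction}

A vector of $d$ angles is a point of the torus $\T^d=[-\pi,\pi)^d$, with opposite faces identified. Wind directions recorded at several stations are data of this kind, and so are the dihedral angles along the backbone of a protein \citep{boomsma}. In such applications some angles are typically unobserved and have to be integrated out, while others have to be predicted from the observed ones. On $\R^d$ the normal distribution handles both tasks by linear algebra, for every dimension and every correlation matrix.

On the torus, these properties have only been obtained separately. The Sine and Cosine models \citep{singh,mardia07} and the multivariate von Mises distribution \citep{mardia08} have simple conditionals, but their marginals leave the family and their normalizing constants are not explicit for large $d$. Wrapped Cauchy models with explicit marginals and conditionals exist for $d=2$ \citep{katopewsey} and $d=3$ \citep{twcc}; the latter authors single out the passage to general $d$ as highly challenging. For general $d$, \citet{carriere} obtain closed-form circulas, that is, toroidal densities with uniform marginals \citep{circulas}, whose dependence is carried by a single latent angle. The wrapped normal and the projected normal of \citet{tpn} have a dependence parameter for each pair and are closed under marginalization, but their densities are $d$-fold series or integrals.

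Asymmetry has been added to these models by sine-skewing \citep{sine} and by arctan-skewing \citep{arctan}. Neither changes the normalizing constant of the base density. The second also removes the constraint on the skewness vector and, for the usual base densities, the singularity of the Fisher information characterized by \citet{schutte}. Both, however, need a tractable base density, and their closure properties require additional symmetry of that density.

The closest existing approach is to cut each circle open and use a normal law on the resulting cube. This gives the inverse stereographic normal distribution \citep{selvitella} and the Gaussian copula models of \citet{lagona}. The algebra of the normal law survives, but the density vanishes or is singular along the cuts. Finite mixtures preserve closure under conditioning \citep{faul}, so positivity can be restored by adding a uniform component, but uncorrelated angles are then no longer independent.

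This paper shows what is possible and what is not. Theorems~\ref{th:closure} and~\ref{th:smooth} give smooth, strictly positive and possibly skewed densities on every $\T^d$ that obey Gaussian rules for marginalization, conditioning and independence. They include a circula for every correlation matrix. Theorem~\ref{th:lower} shows that an \emph{analytic} model indexed by correlation matrices needs exponentially many parameters to be closed under conditioning. The classical toroidal densities are analytic, so this obstruction concerns every attempt to extend them within their own class.

The construction identifies the circle with a closed stopping boundary for Brownian motion. It exploits the classical fact that optional stopping leaves a Gaussian likelihood Gaussian. The boundary is produced by the method of images \citep{robbins,daniels,lerche}, and its simplest instance is the heat ball of \citet{fulks}. What is new is the use of such boundaries as a sample space for multivariate models, and a choice of images that makes the model smooth on the whole torus. Brownian exit points were used in a different way, for pairs of directions, by \citet{kato09}. The lower bound draws on the Hermite limit of symmetric statistics \citep{rubin}, on the idea behind the theorem of \citet{marcinkiewicz}, and on a conditioning argument of de Finetti type.

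Section~\ref{sec:basic} defines the model and Section~\ref{sec:cases} provides two instances of it. Inference is treated in Section~\ref{sec:inf}, the impossibility results in Section~\ref{sec:lower}, and Section~\ref{sec:conc} concludes. The proofs are in the Supplementary Material at the end of the paper.

\section{Basic formulation and properties}\label{sec:basic}

\subsection{The general expression of stopped-normal densities}

We call two continuous functions $a:\T^1\to[0,1]$ and $b:\T^1\to\R$ a \emph{Wald pair} if
\begin{equation}\label{wald}
\frac1{2\pi}\int_{-\pi}^{\pi}\exp\Big(u\,b(x)-\frac{u^2}{2}a(x)\Big)dx=1\qquad\text{for all }u\in\R .
\end{equation}
This is the identity of \citet{wald} for a Brownian motion stopped at time $a$ in position $b$. Nontrivial pairs are given in Section~\ref{sec:cases}.

Fix a Wald pair. For $\xb\in\T^d$, put $\bb=(b(x_1),\dots,b(x_d))^T$ and $\Ab=\operatorname{diag}(a(x_1),\dots,a(x_d))$. Let $\lb\in\R^d$, let $\Sg$ be positive definite and write $\Cb=\Sg-\Ib$. The \emph{stopped-normal} density is
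\begin{equation}\label{model}
g(\xb;\lb,\Sg)=\frac{\exp\big\{\lb^T\bb-\frac12\lb^T\Ab\lb+\frac12(\bb-\Ab\lb)^T\Cb(\Ib+\Ab\Cb)^{-1}(\bb-\Ab\lb)\big\}}{(2\pi)^d\det(\Ib+\Ab\Cb)^{1/2}} .
\end{equation}

\subsection{Main properties}

Split the coordinates in any way into two blocks, indicated by the subscripts 1 and 2.

\begin{theorem}\label{th:closure}
For every Wald pair and all $d$, $\lb$ and $\Sg$, the function \eqref{model} is a continuous, strictly positive probability density on $\T^d$. It is $C^\infty$ in $(\xb,\lb,\Sg)$ if $a$ and $b$ are $C^\infty$. If $\bm X$ has this density, the following hold.
\begin{enumerate}
\item[(i)] $\bm X_2$ has density $g(\cdot;\lb_2,\Sg_{22})$.
\item[(ii)] Given $\bm X_2=\xb_2$, the block $\bm X_1$ has density $g(\cdot;\lb_{1|2},\Sg_{1|2})$, where
\begin{align*}
\lb_{1|2}&=\lb_1+\Sg_{12}(\Ib+\Ab_2\Cb_{22})^{-1}(\bb_2-\Ab_2\lb_2),\\
\Sg_{1|2}&=\Sg_{11}-\Sg_{12}(\Ib+\Ab_2\Cb_{22})^{-1}\Ab_2\Sg_{21},
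\end{align*}
and $\Sg_{1|2}$ is positive definite.
\item[(iii)] If $\Sg_{12}=\bm0$, the two blocks are independent.
\item[(iv)] For every positive definite correlation matrix $\Rb$, the density $g(\cdot;\bm0,\Rb)$ is a circula.
\end{enumerate}
\end{theorem}

\paragraph{Skewness.} In our examples $a$ is even, while $b$ is odd and positive on $(0,\pi)$, like the sine. Then $g(-\xb;\lb,\Sg)=g(\xb;-\lb,\Sg)$, and $\lb$ measures the departure from symmetry about the origin. For instance,
\[
(2\pi)^dg(\xb;\lb,\Ib)=1+\sum_{j=1}^d\lambda_jb(x_j)+O(|\lb|^2),
\]
which to first order is the sine-skewing factor with $b$ in place of the sine. The higher-order terms remove the constraint $\sum_j|\lambda_j|\le1$, and (i) and (ii) hold whatever the dependence.

\paragraph{Location and concentration.} Let $p_j(\cdot;\kappa_j)$ be smooth positive circular densities, and define circle diffeomorphisms by $u_j(x)=2\pi\int_{-\pi}^{x-\mu_j}p_j(y;\kappa_j)dy-\pi$ modulo $2\pi$. By a change of variables,
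\begin{equation}\label{margins}
(2\pi)^d\,g\big(u_1(x_1),\dots,u_d(x_d);\lb,\Sg\big)\prod_{j=1}^dp_j(x_j-\mu_j;\kappa_j)
\end{equation}
is a density that satisfies (i)--(iii), with the $\mu_j$ and $\kappa_j$ left unchanged. When $\lb=\bm0$ and $\Sg$ is a correlation matrix, its marginals are the $p_j(\cdot-\mu_j;\kappa_j)$.

\subsection{Generating mechanism}

Theorem~\ref{th:closure} gives an exact sampler for \eqref{model}. For $j=1,\dots,d$:
\begin{enumerate}
\item Draw $X_j$ from the bounded circular density $g(\cdot;\lambda_j,\Sigma_{jj})$, for example by rejection.
\item Replace the parameters of the remaining coordinates by those in (ii), with $X_j$ as second block.
\end{enumerate}
This takes $d$ univariate draws and $O(d^3)$ arithmetic operations.

\section{Special cases of stopped-normal distributions}\label{sec:cases}

Let $\varphi_t$ be the $N(0,t)$ density, $\varphi=\varphi_1$, and $\Phi$ the standard normal distribution function.

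\subsection{An elementary continuous model}

For $s\in[-\infty,\infty]$, set
\begin{equation}\label{ball}
x=2\pi\big\{\Phi(s)-s\varphi(s)\big\}-\pi,\qquad a(x)=e^{-s^2},\qquad b(x)=se^{-s^2/2}.
\end{equation}
This is a Wald pair: here \eqref{wald} is a case of the mean value theorem of \citet{fulks}. The resulting densities are continuous and positive on the whole torus. They are in general not differentiable, because $b(x)$ behaves like $x^{1/3}$ at the origin.

\subsection{A smooth model}

Let $G$ be standard normal, and let $V$ be symmetric with $\log|V|$ standard Cauchy. For $0<\varepsilon\le1/4$, $0<t<1$ and $z\in\R$, define
\begin{equation}\label{images}
h=\varphi_t(z)-\varepsilon(q_1+q_2),\qquad q_1(t,z)=\E\,\varphi_t(z-V),\qquad q_2(t,z)=\E\,e^{G^3z-G^6(1-t)/2}.
\end{equation}
The term $q_1$ will produce smoothness at $x=\pi$, and the term $q_2$ at $x=0$.

\begin{theorem}\label{th:smooth}
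The function $h(t,\cdot)$ has a unique positive zero $\beta(t)$, and $x(t)=2\pi\int_0^{\beta(t)}h(t,z)dz$ decreases from $\pi$ to $0$ on $(0,1)$. The functions defined by
\[
a(\pm x(t))=t,\qquad b(\pm x(t))=\pm\beta(t)
\]
extend to a $C^\infty$ Wald pair on the circle, and both vanish to infinite order at $\pi$. As $\varepsilon\to0$, the distribution \eqref{model} converges in total variation to that of $(2\pi\Phi(U_j)-\pi)_{j\le d}$, where $\bm U\sim N(\lb,\Sg)$.
\end{theorem}

The smooth circulas $g(\cdot;\bm0,\Rb)$ therefore come arbitrarily close to every Gaussian copula, however strong its dependence. The functions $a$ and $b$ depend only on $\varepsilon$, so they can be tabulated once for all dimensions and parameter values.

\section{Inference}\label{sec:inf}

\begin{proposition}\label{pr:info}
Take the pair of Theorem~\ref{th:smooth}. The parameter $(\lb,\Sg)$ of \eqref{model} is identifiable. Suppose that each $p_j(x;\kappa_j)$ is positive and analytic in $(x,\kappa_j)$, and that $p_j(\cdot-\mu_j;\kappa_j)$ has nonsingular Fisher information for $(\mu_j,\kappa_j)$. Then the Fisher information of \eqref{margins} for $(\bm\mu,\bm\kappa,\lb,\Sg)$ is nonsingular at every parameter value.
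\end{proposition}

This covers von Mises densities with $\kappa_j>0$, also at $\lb=\bm0$, where sine-skewing is singular. The log-density is smooth and the torus is compact. Hence the likelihood equations have a consistent sequence of roots that is asymptotically normal at rate $\sqrt n$ \citep[Section~5.6]{vaart}.

\section{The price of analyticity}\label{sec:lower}

\subsection{An exponential lower bound}

Let $\M$ be a compact connected real-analytic Riemannian manifold without boundary. The main case is the circle, but $\M$ may also be $\T^2$ (one pair of dihedral angles per amino acid), a sphere or a rotation group. All correlation matrices below are positive definite.

A \emph{correlation family} assigns a density $f_{\Rb}$ on $\M^d$ to every $d\ge1$ and every $d\times d$ correlation matrix $\Rb$, subject to the rule
\begin{itemize}
\item[(M)] if $\bm X$ has density $f_{\Rb}$ and $i_1,\dots,i_k$ are distinct, then $(X_{i_1},\dots,X_{i_k})$ has the density assigned to the submatrix $(R_{i_li_m})_{l,m\le k}$.
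\end{itemize}
The entries of $\Rb$ need not equal any particular correlation coefficient of $\bm X$. The family is \emph{smooth}, or \emph{analytic}, if $f_{\Rb}(\xb)$ is so jointly in $(\Rb,\xb)$. We write $f_\rho$ for the bivariate member with $R_{12}=\rho$, and call the family \emph{nontrivial} if $f_\rho$ is not the same for all $\rho$.

Let $\mathcal C_d$ be the set of conditional densities of $d$ coordinates given any finite number of other coordinates, over all members of the family and all conditioning values of positive density. Define $D(d)\le\infty$ as the least $k$ such that $\mathcal C_d$ is covered by countably many Lipschitz images in $L^1$ of subsets of $\R^k$. Any locally Lipschitz parametric model that contains the family and is closed under conditioning has at least $D(d)$ parameters in dimension $d$. For the smooth family $g(\cdot;\bm0,\Rb)$, Theorem~\ref{th:closure} gives $D(d)\le d(d+3)/2$.

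\begin{theorem}\label{th:lower}
For every nontrivial analytic correlation family on $\M$ there is a constant $c>0$ such that $D(d)\ge c\,2^d$ for all sufficiently large $d$.
\end{theorem}

\paragraph{Scope.} It is enough that the family be defined and analytic for matrices whose off-diagonal entries lie in some interval $(\bar\rho-\delta,\bar\rho+\delta)\subset(0,1)$. Indeed, composition with $\Rb\mapsto\bar\rho\bm1\bm1^T+\delta\Rb+(1-\bar\rho-\delta)\Ib$ then produces a correlation family. Other parameters may be fixed at values common to all coordinates. The theorem thus applies to the wrapped normal and to the projected normal of \citet{tpn}. It also applies to every analytic extension satisfying (M) of the bivariate Sine, Cosine or wrapped Cauchy models, skewed or not.

\paragraph{Sharpness.} With $\bm U\sim N(\bm0,\Rb)$, the densities
\[
f_{\Rb}(\xb)=(2\pi)^{-d}\,\E\prod_{j=1}^d\big(1+\tfrac12\operatorname{sign}(U_j)\sin x_j\big)
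\]
form a nontrivial analytic correlation family. Its conditionals are mixtures of $2^d$ fixed products, so $D(d)\le2^d-1$. The order in Theorem~\ref{th:lower} is therefore optimal.

\subsection{Wald's identity is necessary}

Consider now the additional rule
\begin{itemize}
\item[(Z)] $f_{\Rb\oplus\Rb'}(\xb,\xb')=f_{\Rb}(\xb)f_{\Rb'}(\xb')$, where $\Rb\oplus\Rb'$ is the block-diagonal matrix.
\end{itemize}
Let $K(x,y)=\partial_\rho\log f_\rho(x,y)|_{\rho=0}$ be the score for dependence. For $g(\cdot;\bm0,\Rb)$ it equals $b(x)b(y)$.

\begin{theorem}\label{th:nec}
Let a smooth correlation family of circulas satisfy {\rm(Z)} and $D(d)=o(2^d)$. For every continuous $\chi$, a positive multiple of $y\mapsto\int K(x,y)\chi(x)dx$ is the function $b$ of a smooth Wald pair. Moreover, the function $b$ of any smooth Wald pair vanishes to infinite order at some point.
\end{theorem}

Together with Theorem~\ref{th:closure}, this gives a characterization. Up to scale, $b(x)b(y)$ is the score of such a family if and only if $b$ belongs to a smooth Wald pair. In particular, the flat point in Theorem~\ref{th:smooth} cannot be avoided.

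\section{Conclusion}\label{sec:conc}

A full correlation matrix, an explicit density, skewness, and closure under marginalization and conditioning can be combined on the torus in every dimension. With smooth densities, the parameter count of the normal distribution suffices. With analytic densities, the smallest possible count is of order $2^d$.

The results have limits. We make no claim of unimodality, and the models have not been fitted to data. Each circle carries a distinguished point, $\mu_j+\pi$, at which an observation says nothing about the other angles; Theorem~\ref{th:nec} shows that, at the level of the score, a point of this kind is inevitable. Finally, the lower bound does not concern models with restricted dependence, such as those with one latent angle.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. A smooth function is \emph{flat} at a point if it vanishes there to infinite order.

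\section{Proof of Theorem~\ref{th:closure}}

The matrix
\[
\bm\Gamma=\Ib+\Ab^{1/2}\Cb\Ab^{1/2}=\Ib-\Ab+\Ab^{1/2}\Sg\Ab^{1/2}
\]
is positive definite whenever the diagonal entries of $\Ab$ lie in $[0,1]$, and $\det\bm\Gamma=\det(\Ib+\Ab\Cb)$. So \eqref{model} is a positive smooth function of $(\Ab,\bb,\lb,\Sg)$.

Treat $\Ab$ and $\bb$ as free variables, suppose that $\Ab$ is invertible, and put $\bm s=\Ab^{-1/2}\bb$. Since $\bm\Gamma^{-1}=\Ib-\Ab^{1/2}\Cb(\Ib+\Ab\Cb)^{-1}\Ab^{1/2}$, the quantity $(2\pi)^dg$ is the ratio of the $N(\Ab^{1/2}\lb,\bm\Gamma)$ and $N(\bm0,\Ib)$ densities at $\bm s$. Under the first of these laws, $\bm s_1$ given $\bm s_2$ is normal with mean $\Ab_1^{1/2}\lb_{1|2}$ and covariance $\Ib+\Ab_1^{1/2}(\Sg_{1|2}-\Ib)\Ab_1^{1/2}$. Here we used $\Ab_2^{1/2}\bm\Gamma_{22}^{-1}=(\Ib+\Ab_2\Cb_{22})^{-1}\Ab_2^{1/2}$. Therefore
\begin{equation}\label{factor}
g(\xb;\lb,\Sg)=g(\xb_2;\lb_2,\Sg_{22})\,g(\xb_1;\lb_{1|2},\Sg_{1|2}).
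\end{equation}
For every $\Ab_2$, invertible or not, $\Sg_{1|2}$ is a Schur complement in the matrix $\bm\Gamma$ formed with $\Ab_1=\Ib$, and so is positive definite. By continuity, \eqref{factor} also holds for singular $\Ab$.

Let $d=1$ and $\gamma=\Sigma-1$. If $\gamma\ge0$, a Gaussian integration gives $2\pi g=\E\exp(Ub-U^2a/2)$ with $U\sim N(\lambda,\gamma)$, so $\int g=1$ by \eqref{wald}. Since $0\le a\le1$, the integral $\int g$ is holomorphic in $\gamma$ on the half-plane $\operatorname{Re}\gamma>-1$. It therefore equals 1 for all $\gamma>-1$. By \eqref{factor} and induction, $\int g=1$ in every dimension. Now (i)--(iii) follow from \eqref{factor}, and (iv) from $g(x;0,1)=1/(2\pi)$. \qed

\section{Proof of Theorem~\ref{th:smooth}}

\paragraph{Step 1: the boundary.} Write $h(t,s\sqrt t)=\varphi_t(s\sqrt t)\{1-\psi(t,s)\}$. With $Y=V/\sqrt t$,
\begin{equation}\label{psi}
\psi(t,s)=\varepsilon\,\E\,e^{Ys-Y^2/2}+\varepsilon\sqrt{2\pi t}\;e^{s^2/2}q_2(t,s\sqrt t).
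\end{equation}
This function is smooth. In $s$ it is even, strictly convex, log-convex and unbounded, and $\psi(t,0)\le\varepsilon(1+\sqrt{2\pi})<0.9$. Hence $\psi(t,s)=1$ has a unique positive root $s_*(t)$, which is smooth in $t$, and $\beta=s_*\sqrt t$. Convexity gives
\begin{equation}\label{slope}
\partial_s\psi(t,s_*)\ge0.1/s_*.
\end{equation}
As $t\to0$, we have $\psi(t,s)\to0$ for fixed $s$ by dominated convergence, so $s_*\to\infty$. Put $L=\log(1/t)$. For small $t$ we have $P(1\le Y\le2)\ge cL^{-2}$, whence $1\ge\varepsilon cL^{-2}e^{s_*-2}$. Thus
\begin{equation}\label{sbound}
s_*=O(\log L),
\end{equation}
and $\beta\to0$. As $t\to1$, $q_2(t,z)\uparrow\E e^{G^3z}=\infty$ for every $z\ne0$, so again $\beta\to0$.

\paragraph{Step 2: Wald's identity.} Fix $u$ and let $v(t,z)=e^{uz-u^2t/2}$. Then $\partial_th=\frac12\partial_z^2h$ and $\partial_tv=-\frac12\partial_z^2v$. Put
\[
J_u(t)=\int_{-\beta(t)}^{\beta(t)}hv\,dz,\qquad \omega(t)=-\tfrac12\partial_zh(t,\beta(t))=\frac{\varphi(s_*)\,\partial_s\psi(t,s_*)}{2t}>0 .
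\]
Since $h$ is even in $z$ and vanishes at $\pm\beta$, integration by parts gives
\[
J_u'(t)=-\omega(t)\{v(t,\beta)+v(t,-\beta)\}.
\]
We have $J_u(1-)=0$, because $0\le h\le\varphi_t$ on $[-\beta,\beta]$ and $\beta\to0$. Also, $J_u(t)=\int_{-s_*}^{s_*}\varphi(s)\{1-\psi(t,s)\}v(t,s\sqrt t)ds\to1$ as $t\to0$, by dominated convergence. Hence $x(t)=\pi J_0(t)$ decreases from $\pi$ to $0$, with $x'=-2\pi\omega$. The functions $a$ and $b$ are therefore continuous on the circle and smooth away from $0$ and $\pi$. The left side of \eqref{wald} equals
\[
\int_0^1\omega(t)\{v(t,\beta)+v(t,-\beta)\}dt=J_u(0+)-J_u(1-)=1 .
\]
The same computation with $h=\varphi_t(z)-\varphi(0)$ proves that \eqref{ball} is a Wald pair.

\paragraph{Step 3: smoothness at $\pi$.} Call a function of $t$ \emph{tame} if it is $O(t^{-\delta})$ as $t\to0$ for every $\delta>0$. By \eqref{sbound}, $s_*$ and $e^{s_*^2}$ are tame. Differentiating the first term of \eqref{psi} in $(L,s)$ multiplies the integrand by a polynomial in $(Y,s)$, and
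\[
|Y|^ke^{Ys-Y^2/2}\le C_k(1+|s|)^ke^{s^2/2}.
\]
Moreover, $q_2$ is smooth near $(0,0)$. So all partial derivatives of $\psi$ in $(L,s)$, evaluated at $s=s_*$, are tame. By \eqref{slope} and implicit differentiation, so are all $L$-derivatives of $s_*$. The same then holds for $(t\omega)^{-1}=2/\{\varphi(s_*)\partial_s\psi\}$ and its $L$-derivatives. Now
\[
\frac d{dx}=\frac1{2\pi t\omega}\frac d{dL},\qquad a=e^{-L},\qquad b=e^{-L/2}s_* .
\]
Thus every $x$-derivative of $a$ and $b$ is $O(t^{1/4})$ as $x\uparrow\pi$. By symmetry the same holds as $x\downarrow-\pi$. Hence $a$ and $b$ are $C^\infty$ and flat at $\pi$.

\paragraph{Step 4: smoothness at $0$.} We look for the boundary near $(t,z)=(1,0)$ in the form
\begin{equation}\label{tip}
t=1-\tfrac{27}{16}z^4-wz^6 .
\end{equation}
For small $z\ne0$ and bounded $w$, the substitution $G=y/z$ gives $q_2=\Lambda_0(z,w)$ and $z^3\partial_zq_2=\Lambda_3(z,w)$, where $\partial_z$ is taken at fixed $t$ and
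\begin{align*}
\Lambda_k(z,w)&=\frac1{\sqrt{2\pi}\,|z|}\int_\R y^ke^{-wy^6/2}e^{-S(y)/z^2}dy,\\
S(y)&=\tfrac12y^2-y^3+\tfrac{27}{32}y^6=\tfrac1{32}y^2(3y-2)^2(3y^2+4y+4).
\end{align*}
The function $S\ge0$ vanishes only at $0$ and $2/3$, with $S''(0)=1$ and $S''(2/3)=2$.

Split the integral by a smooth partition of unity. Away from the two zeros $S\ge c(1+y^6)$, so that part tends to $0$ with all its derivatives as $z\to0$. Near each zero, take a smooth coordinate $\zeta$ with $S=\zeta^2/2$ and put $\zeta=zr$. That part becomes $\int\varphi(r)F(zr,w)dr$, with $F$ smooth and compactly supported in its first argument. So $\Lambda_k$ extends to a smooth function across $z=0$, even in $z$, and
\[
\Lambda_0(0,w)=1+Q(w),\qquad\Lambda_3(0,w)=\tfrac8{27}Q(w),\qquad Q(w)=2^{-1/2}e^{-(2/3)^6w/2}.
\]
Both $\varphi_t(z)$ and $q_1$ are smooth near $(1,0)$. Under \eqref{tip}, $h$ is therefore a smooth function of $(z,w)$, equal at $z=0$ to $\Delta-\varepsilon Q(w)$, where $\Delta=\varphi(0)-\varepsilon q_1(1,0)-\varepsilon$. Here $\Delta>0$, because $q_1(1,0)\le\varphi(0)$ and $\varepsilon(1+\sqrt{2\pi})<1$. The equation $\varepsilon Q(w)=\Delta$ has a unique root, which is simple. By the implicit function theorem, $h=0$ has a smooth even solution $w(z)$. Let $t(z)$ be the corresponding function \eqref{tip}. By Step~1, $\beta(t(z))=z$ for small $z>0$. For such $z$,
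\[
\frac{d}{dz}x(t(z))=-2\pi\omega\,t'(z)=\pi\,(z^3\partial_zh)\,\frac{t'(z)}{z^3}.
\]
The last two factors extend to smooth even functions, whose values at $z=0$ are $-8\Delta/27$ and $-27/4$. Hence the odd extension of $z\mapsto x(t(z))$ is smooth, with derivative $2\pi\Delta>0$ at $0$. Its local inverse is $b$, and $a=t(b)$. So both are $C^\infty$ at $0$.

\paragraph{Step 5: the limit $\varepsilon\to0$.} We have $x(t)/(2\pi)=\Phi(s_*)-\frac12-\int_0^{s_*}\varphi(s)\psi(t,s)ds$. Log-convexity gives $\psi(t,rs_*)\le(4\varepsilon)^{1-r}$ for $0\le r\le1$. Splitting at $r=1/2$ and using $s\varphi(s)\le\varphi(1)$, we get, for $\varepsilon<1/4$,
\[
\int_0^{s_*}\varphi\,\psi\,ds\le\sqrt\varepsilon+\frac{2\varphi(1)}{\log(1/(4\varepsilon))},
\]
uniformly in $t$. So for fixed $x\in(0,\pi)$, $s_*(a(x))\to\Phi^{-1}(\frac12+\frac x{2\pi})$. If $a(x)$ stayed below some $t_0<1$ along a sequence of values of $\varepsilon$, then \eqref{psi} would give $1=\psi=O(\varepsilon)$. Thus $a(x)\to1$ and $b(x)\to\Phi^{-1}(\frac12+\frac x{2\pi})$, and by symmetry this holds for all $|x|<\pi$. At $\Ab=\Ib$, $(2\pi)^dg$ is the ratio of the $N(\lb,\Sg)$ and $N(\bm0,\Ib)$ densities at $\bb$. Scheff\'e's lemma completes the proof. \qed

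\section{Proof of Proposition~\ref{pr:info}}

Since \eqref{model} is smooth in $(\Ab,\bb,\lb,\Sg)$,
\begin{equation}\label{corner}
\log\{(2\pi)^dg\}=\lb^T\bb+\tfrac12\bb^T\Cb\bb+O\big(\max_ja(x_j)\big),
\end{equation}
and this expansion may be differentiated in $(\lb,\Sg)$. Near $\pi$, the function $b$ takes all small values and $a/b^2=s_*^{-2}\to0$. Given $\bm v\in\R^d$, we can thus choose $\xb$ with $\bb=\delta\bm v$ and $\Ab=o(\delta^2)$ as $\delta\to0$. By \eqref{corner}, $g$ determines $\lb$ and $\Cb$. For the same reason, the score in a nonzero direction of $(\lb,\Sg)$ is not identically zero.

Suppose that the score of \eqref{margins} in some direction vanishes identically. It has the form $\sum_jS_j(x_j)+F(\xb)$, where $S_j$ is the score of $p_j(\cdot-\mu_j;\kappa_j)$ in that direction and $F$ comes from $g$. Because $a$ and $b$ are flat at $\pi$, $F$ is flat at $(\mu_j+\pi)_{j\le d}$. The analytic function $\sum_jS_j$ is then flat there too, hence zero. So each $S_j$ is constant, and it vanishes because it has mean zero under $p_j(\cdot-\mu_j;\kappa_j)$. The direction therefore has no $(\bm\mu,\bm\kappa)$ component, and by the first paragraph it is zero. \qed

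\section{Three lemmas}\label{sec:lemmas}

In Lemmas~\ref{le:dich} and~\ref{le:open}, the family is a smooth correlation family on $\M$ satisfying (Z). Its densities may have zeros. Let $p$ be its univariate density and $\nu(dy)=p(y)dy$. Fix a continuous $\chi$ with $\int\chi\,d\nu=0$ and $\int\chi^2d\nu=1$.

For $\bm e\in\R^r$ with $|\bm e|<1$, let $\Rb(\bm e)$ be the \emph{star} matrix for $(Y,X_1,\dots,X_r)$: the entry for $(Y,X_j)$ is $e_j$, and all other off-diagonal entries are zero. By (Z), the left side of the next formula vanishes when any $e_j$ does. Hence there is a smooth function $P_r$ such that
\begin{equation}\label{star}
\int\prod_{j=1}^r\chi(x_j)\,f_{\Rb(\bm e)}(y,\xb)\,d\xb=e_1\cdots e_r\{P_r(y)+O(|\bm e|)\},
\end{equation}
uniformly in $y$. Where $p(y)>0$, put $m_r=P_r/p$ and $m_0=1$. Define $c_r(y)$ by the formal identity
\[
\log\sum_{r\ge0}m_r(y)\frac{u^r}{r!}=\sum_{r\ge1}c_r(y)\frac{u^r}{r!}.
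\]

\begin{lemma}\label{le:dich}
At least one of the following holds.
\begin{enumerate}
\item[(a)] There are $y$ with $p(y)>0$ and an integer $\ell$ such that any $\ell$ consecutive sufficiently large integers include an $r$ with $c_r(y)\ne0$.
\item[(b)] The functions $b=m_1$ and $a=m_1^2-m_2$ satisfy $a\ge0$ on $\{p>0\}$, and
\begin{equation}\label{wald2}
\int\exp(ub-u^2a/2)\,d\nu=1\qquad\text{for all }u\in\R.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take the star with $n$ leaves and all $e_j=1/(2\sqrt n)$. The leaves are independent with law $\nu$. Put $\xi_j=\chi(X_j)/\sqrt n$ and $W_n=\sum_j\xi_j$. Along a subsequence, $(Y,W_n)$ converges in law to a pair $(Y,W)$ with $Y\sim\nu$ and $W\sim N(0,1)$.

Let $U_{n,r}$ be the sum of $\xi_{j_1}\cdots\xi_{j_r}$ over all ordered $r$-tuples of distinct indices. As formal series,
\[
\sum_rU_{n,r}\frac{u^r}{r!}=\prod_j(1+u\xi_j)=\exp\Big(uW_n-\frac{u^2}2\sum_j\xi_j^2+\frac{u^3}3\sum_j\xi_j^3-\cdots\Big).
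\]
The sum $\sum_j\xi_j^2$ is bounded and tends to $1$ in probability, the higher power sums tend to $0$ uniformly, and each moment of $W_n$ is bounded in $n$. So $\E|U_{n,r}-\mathrm{He}_r(W_n)|\to0$, where $\mathrm{He}_r$ is the monic Hermite polynomial. For continuous $\theta$, (M) and \eqref{star} give $\E[\theta(Y)U_{n,r}]\to2^{-r}\int\theta P_r\,dy$. By uniform integrability, for $\nu$-almost every $y$,
\[
\E[\mathrm{He}_r(W)\mid Y=y]=2^{-r}m_r(y)\quad\text{for all }r,\qquad\E[e^{W^2/4}\mid Y=y]<\infty .
\]
For these $y$, the function
\[
H_y(u)=\E[e^{2uW-2u^2}\mid Y=y]=\sum_rm_r(y)u^r/r!
\]
is entire of order at most $2$. Moreover, $\int H_y(u)\nu(dy)=1$ for real $u$.

If none of these $H_y$ has a complex zero, Hadamard's factorization theorem gives $H_y(u)=\exp(ub(y)-u^2a(y)/2)$, and \eqref{wald2} follows. If $a$ were negative somewhere on $\{p>0\}$, the integral in \eqref{wald2} would diverge as $u\to\infty$. So (b) holds.

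Otherwise some $H_y$ has zeros $z_k$, listed with multiplicity, and Hadamard's theorem gives $c_r(y)=-(r-1)!\sum_kz_k^{-r}$ for $r\ge3$. Suppose that there are $\ell$ distinct zeros of smallest modulus $\varrho$. Then
\[
\varrho^r\sum_kz_k^{-r}=\sum_{i=1}^\ell n_i\zeta_i^r+o(1),
\]
with positive integers $n_i$ and distinct $\zeta_i$ of modulus one. The vector of $\ell$ consecutive values of the last sum is the image of $(n_i\zeta_i^r)_{i\le\ell}$ under a fixed invertible Vandermonde matrix. Its norm is therefore bounded away from zero, and (a) holds.
\end{proof}

\begin{lemma}\label{le:open}
Suppose that (a) holds. For every large $d$, there are $k\ge c\,2^d$ and a map $\mathcal K$ from the densities on $\M^d$ to $\R^k$, Lipschitz in $L^1$, such that $\mathcal K(\mathcal C_d)$ has nonempty interior. If continuous correlation families $f^N$ converge to the given one locally uniformly in $(\Rb,\xb)$, the same holds for the conditionals of $f^N$ when $N$ is large enough, depending on $d$.
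\end{lemma}

Lipschitz images of subsets of $\R^{k-1}$ are null sets in $\R^k$, so the conclusion implies $D(d)\ge k$.

\begin{proof}
Take $y$ from (a), and let $\mathcal S$ consist of the sets $S\subseteq\{1,\dots,d\}$ with $|S|\ge3$ and $c_{|S|}(y)\ne0$. A fixed positive proportion of the integers $r$ with $|r-d/2|\le\sqrt d$ are admissible sizes, and each has $\binom dr\ge c2^d/\sqrt d$. So $k=|\mathcal S|\ge c2^d$. Let $\mathcal K_S$ be the joint cumulant of $(\chi(X_j))_{j\in S}$, and $\mathcal K=(\mathcal K_S)_{S\in\mathcal S}$. This map is a polynomial in finitely many bounded linear functionals of the density, so it is Lipschitz.

Introduce one conditioning variable $Y_T$ for each $T\in\mathcal S$. Give the pair $(X_j,Y_T)$ a small correlation $e_{jT}$ if $j\in T$, and set all other off-diagonal entries to zero. Condition on $Y_T=y$ for all $T$; this value has density $p(y)^k>0$. The conditional cumulant $\mathcal K_S$ is a smooth function of the $e_{jT}$.

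View the pairs $(j,T)$ with $e_{jT}\ne0$ as the edges of a bipartite graph. If $S$ does not lie in one connected component, then (Z) splits $(X_j)_{j\in S}$ into two conditionally independent groups, and $\mathcal K_S=0$. Hence every monomial in the Taylor expansion of $\mathcal K_S$ uses a set of edges that connects $S$. Such a monomial has an edge at each $j\in S$, so its degree is at least $|S|$. If the degree equals $|S|$, each $j\in S$ has exactly one edge and there are no other edges. Connectedness then forces the monomial to be $\prod_{j\in S}e_{jT}$ for a single $T\supseteq S$. Its coefficient can be computed in the star model, and it equals $c_{|S|}(y)$ by \eqref{star} and the moment--cumulant formula.

Set $e_{jT}=\eta\tau_T$ with $\bm\tau\in[1,2]^{\mathcal S}$. As $\eta\to0$, uniformly in $\bm\tau$,
\begin{equation}\label{triangle}
\frac{\mathcal K_S}{c_{|S|}(y)\,\eta^{|S|}}=\sum_{T\in\mathcal S,\;T\supseteq S}\tau_T^{|S|}+O(\eta).
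\end{equation}
The main terms define a map $\Psi$ whose Jacobian is triangular with respect to inclusion, with nonzero diagonal. So $\Psi$ has a continuous right inverse on some closed ball, of radius $\delta$ say. By Brouwer's fixed point theorem, the image of every continuous map uniformly within $\delta/2$ of $\Psi$ contains the concentric ball of radius $\delta/2$. Fix $\eta$ so that the error vector in \eqref{triangle} has norm below $\delta/4$. This proves the first claim. For that $\eta$, the matrices used form a compact set. So for large $N$ the corresponding map for $f^N$ is defined and lies within $\delta/2$ of $\Psi$.
\end{proof}

\begin{lemma}\label{le:analytic}
Let $p$ be an analytic density on $\M$, and let $A$ and $B$ be analytic functions with $A\ge0$ on $\{p>0\}$. If $a=A/p^2$ and $b=B/p$ satisfy \eqref{wald2} with $\nu(dy)=p(y)dy$, then $B\equiv0$.
\end{lemma}

\begin{proof}
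Suppose that $B\not\equiv0$, so that $B\ne0$ almost everywhere. If $b^2\le Ca$ on $\{p>0\}$, then $a>0$ almost everywhere. The integrand in \eqref{wald2} is then at most $e^{C/2}$ and tends to $0$ as $u\to\infty$, which contradicts \eqref{wald2}.

Otherwise, by compactness, the semianalytic set
\[
\{(y,v)\in\M\times\R:\ p(y)>0,\ v>0,\ A(y)<vB(y)^2\}
\]
has a point $(y_0,0)$ in its closure. The curve selection lemma \citep{lojasiewicz} states that any point in the closure of a semianalytic set is the value at $s=0$ of an analytic arc that lies in the set for small $s>0$. Let $(y(s),v(s))$ be such an arc. Along it $v\le Cs$, while $p$, $|B|$ and $v$ are bounded below by powers of $s$. Take $u=1/\{v(s)b(y(s))\}$, so that $|u|$ is bounded by a power of $1/s$. At $y(s)$,
\[
ub-\frac{u^2a}2=\frac1v-\frac{A}{2v^2B^2}\ge\frac1{2v}\ge\frac cs .
\]
On the set where $p\ge p(y(s))/2$, the gradient of $ub-u^2a/2$ is bounded by a power of $1/s$. So for a large fixed $n$ and all small $s$, on the ball of radius $s^n$ about $y(s)$ the exponent is at least $c/s-1$ and $p\ge s^n$. The integral in \eqref{wald2} is thus at least a power of $s$ times $e^{c/s}$. This tends to infinity as $s\to0$, again a contradiction.
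\end{proof}

\section{Proof of Theorem~\ref{th:lower}}

The family need not satisfy (Z). We obtain one that does as a limit of its conditionals.

\paragraph{Step 1: conditioning on a background.} By analyticity and nontriviality, there is $\rho_0\in(0,1)$ at which $\partial_\rho f_\rho\not\equiv0$. For a correlation matrix of any size, put $\Rb^\sharp=\rho_0\bm1\bm1^T+(1-\rho_0)\Rb$. Let $\Rb_1,\Rb_2,\dots$ list the correlation matrices with rational entries, of all sizes, each infinitely often. By (M) and Kolmogorov's extension theorem, there are random blocks $Z_1,Z_2,\dots$ such that $(Z_1,\dots,Z_N)$ has density $f_{(\Rb_1\oplus\dots\oplus\Rb_N)^\sharp}$ for every $N$. Define
\[
f^N_{\Rb}(\xb)=\frac{f_{(\Rb\oplus\Rb_1\oplus\dots\oplus\Rb_N)^\sharp}(\xb,Z_1,\dots,Z_N)}{f_{(\Rb_1\oplus\dots\oplus\Rb_N)^\sharp}(Z_1,\dots,Z_N)} .
\]
Almost surely, $f^N$ is an analytic correlation family, and its conditionals are conditionals of $f$. At values of the blocks where the denominator vanishes, the numerator vanishes for all $(\Rb,\xb)$. So (M) and differentiation under the integral show that each derivative $\partial^\alpha f^N_{\Rb}(\xb)$, in local coordinates for $(\Rb,\xb)$, is a martingale in $N$. Its mean is the same derivative of $(\Rb,\xb)\mapsto f_{\Rb^\sharp}(\xb)$.

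\paragraph{Step 2: the limit is analytic.} For any continuous correlation family $\tilde f$, the kernel
\[
\big((\Rb,\xb),(\Rb',\xb')\big)\mapsto\tilde f_{\Rb\oplus\Rb'}(\xb,\xb')-\tilde f_{\Rb}(\xb)\tilde f_{\Rb'}(\xb')
\]
is positive semidefinite. To see this, take finitely many matrices $\Rb^{(i)}$ and bounded functions $\theta_i$. Consider blocks $\bm X_{li}$, $l\le n$, jointly distributed according to the direct sum of $n$ copies of $\bigoplus_i\Rb^{(i)}$. The sums $\sum_i\theta_i(\bm X_{li})$ are exchangeable in $l$ and $n$ is arbitrary, so their common covariance is nonnegative. This covariance is the quadratic form of the kernel at the $\theta_i$, and we may let the $\theta_i$ approximate multiples of point masses.

Apply this to $f^N$, pass to derivatives through difference quotients, and take expectations. With a prime marking derivatives in $(\Rb',\xb')$,
\[
\E\big(\partial^\alpha f^N_{\Rb}(\xb)\big)^2\le\partial^\alpha\partial'^{\,\alpha}f_{(\Rb\oplus\Rb')^\sharp}(\xb,\xb')\Big|_{(\Rb',\xb')=(\Rb,\xb)}\le C^{2|\alpha|+1}(\alpha!)^2 .
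\]
The last bound holds by analyticity, uniformly on any ball $\mathcal B$ with compact closure in a chart. For $0<\gamma<1/C$, the martingale $f^N$ is thus $L^2$-bounded in the separable Hilbert space with squared norm
\[
\sum_\alpha\gamma^{2|\alpha|}(\alpha!)^{-2}\|\partial^\alpha F\|_{L^2(\mathcal B)}^2 .
\]
An $L^2$-bounded martingale in a Hilbert space converges almost surely and in $L^2$ \citep{chatterji}. By the Sobolev embedding, the elements of this space are analytic on $\mathcal B$, and convergence in it implies uniform convergence of each derivative. Countably many balls cover the domains in all dimensions. So, almost surely, $f^N$ converges locally uniformly to an analytic correlation family $f^\infty$.

\paragraph{Step 3: the limit satisfies (Z).} Let $\Rb$ and $\Rb'$ be rational. Adjoin blocks $\bm X$ and $\bm X'$ whose conditional density given $Z_1,\dots,Z_N$ is $f^N_{\Rb\oplus\Rb'}$ for each $N$. Let $\theta$ and $\theta'$ be continuous. The variables $\theta(Z_i)$ with $\Rb_i=\Rb$ are bounded and exchangeable, so their averages converge in $L^2$ to a function $\bar\theta$ of $Z=(Z_1,Z_2,\dots)$. Let $F$ be a bounded function of finitely many blocks of $Z$. Exchanging $\bm X$ with a later block $Z_i$ for which $\Rb_i=\Rb$ preserves the joint law. Averaging over such $i$ gives
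\[
\E[\theta(\bm X)\theta'(\bm X')F]=\E[\bar\theta\,\theta'(\bm X')F].
\]
The case $\theta'=1$ shows that $\bar\theta=\E[\theta(\bm X)\mid Z]$. Hence
\[
\E[\theta(\bm X)\theta'(\bm X')\mid Z]=\E[\theta(\bm X)\mid Z]\,\E[\theta'(\bm X')\mid Z].
\]
By martingale convergence, these conditional expectations are integrals against $f^\infty$. Using countable dense sets of test functions and continuity in $(\Rb,\Rb')$, we conclude that $f^\infty$ satisfies (Z) almost surely.

\paragraph{Step 4: conclusion.} By $L^2$ convergence,
\[
\E\,\partial_\rho f^\infty_\rho\big|_{\rho=0}=(1-\rho_0)\,\partial_\rho f_\rho\big|_{\rho=\rho_0}\not\equiv0 .
\]
We can therefore fix an outcome for which Steps 1--3 hold and $\dot f=\partial_\rho f^\infty_\rho|_{\rho=0}$ is not identically zero. Apply Section~\ref{sec:lemmas} to this $f^\infty$. Its univariate density $p$ is analytic, so $\nu$ has full support. Choose a continuous $\chi$ with $P_1(y)=\int\chi(x)\dot f(y,x)dx\not\equiv0$. Since $\int\dot f(y,x)dx=0$ by (M), we may centre and normalize $\chi$. The functions $B=P_1$ and $A=P_1^2-pP_2$ are analytic, so Lemma~\ref{le:analytic} excludes case (b) of Lemma~\ref{le:dich}. Thus case (a) holds. By Lemma~\ref{le:open}, for each large $d$ the conditionals of some $f^N$ have a Lipschitz image with nonempty interior in $\R^k$, where $k\ge c2^d$. They are conditionals of $f$, so $D(d)\ge c2^d$. \qed

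\section{Proof of Theorem~\ref{th:nec}}

Since $\int K(x,y)dx=0$, a constant $\chi$ gives the pair $(0,0)$, and any other $\chi$ may be centred and normalized. Then $m_1(y)=(2\pi)^{-1}\int K(x,y)\chi(x)dx$. Lemma~\ref{le:open} and the assumption $D(d)=o(2^d)$ exclude case (a) of Lemma~\ref{le:dich}. So (b) holds, with $a$ and $b=m_1$ smooth. For small $\delta>0$, $(\delta^2a,\delta b)$ is a smooth Wald pair.

Now let $(a,b)$ be any smooth Wald pair. For $|u|\ge1$, the exponent in \eqref{wald} has Lipschitz constant $O(u^2)$, so \eqref{wald} bounds its maximum by $2\log|u|+C$. Letting $u\to\pm\infty$ shows that $b=0$ wherever $a=0$. Taking $u=\pm a^{-1/2}$ elsewhere gives
\[
|b|\le C\sqrt a\,\{1+\log(1/a)\}.
\]
Suppose that $b$ is nowhere flat. At a zero of $a$, the function $b$ vanishes to some finite order $k$. By the last bound, $a$ vanishes there to order at most $2k$. Hence $a$ has finitely many zeros and $b^2\le Ca$ on the circle. By dominated convergence, the integral in \eqref{wald} then tends to $0$ as $u\to\infty$, a contradiction. \qed

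\end{document}
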